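\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\DeclareMathOperator{\mar}{mar}

\title{Dominating Sets with Few Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of candidates is dominating if no challenger defeats all of its members in pairwise majority votes. Alon, Brightwell, Kierstead, Kostochka, and Winkler (2006) showed that, with $n$ voters, the worst-case size of the smallest such set lies between order $n/\log n$ and order $n\log n$. We close this gap: the answer is $\Theta(n\log n)$. More generally, if a challenger needs more than a fraction $1/2+\eps$ of the votes, where $\eps\geq 1/(2n)$, the answer is $\Theta\big(n\log(1+1/(n\eps^2))\big)$. The construction is based on selective disclosure from independent draws.
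\end{abstract}

\section{Introduction}

Under majority rule, every candidate may lose to some other candidate. Choosing several winners does not remove the problem: for every $m$, there is an election in which any $m$ candidates all lose to a single challenger \citep{mcgarvey,erdos}. Such elections, however, need more and more voters as $m$ grows. We determine how many they need, up to a constant factor.

The question is due to \citet{abkkw}. The majority relation of $2k-1$ voters is called a $k$-majority tournament. Let $F(k)$ be the largest possible size of a smallest dominating set in such a tournament, with no limit on the number of candidates. They prove that
\[
c\,\frac{k}{\log k}\leq F(k)\leq C\,k\log k
\]
for positive constants $c$ and $C$. To our knowledge, the order of growth of $F$ has remained open. We show that it is $k\log k$.

A more recent literature leaves the number of voters unrestricted and instead asks the challenger to win more than a fraction $1/2+\eps$ of the votes in each comparison. The worst-case size of the winning set is then of order $1/\eps^2$ \citep{crw25,crw26}. Our theorem covers both restrictions at once. With $n$ voters and $\eps\geq1/(2n)$, the worst-case size is of order
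\[
n\log\left(1+\frac{1}{n\eps^2}\right).
\]

To fix ideas, consider a panel of $n$ referees who rank a large pool of grant proposals. The funder wants to be able to point out to every rejected applicant a funded proposal that most referees preferred. Our result says that this can require on the order of $n\log n$ awards. In particular, no fixed number of awards per referee is enough. The conclusion survives if the funder disregards defeats by fewer than $n^{0.49}$ votes. The required number becomes linear in $n$ only when the tolerance reaches order $\sqrt n$ votes.

Our approach has a parallel in the work of \citet{as} on persuasion. Their sender cannot commit to a signal. She can only run independent experiments and choose one outcome to reveal. They show that this limited power reproduces the commitment outcome exactly if the experiment is designed with her selection in mind, and they find the design as a fixed point. We do not apply their theorem, but similar ideas appear in both of our bounds.

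For the lower bound, the candidates take the place of the sender. We would like each candidate to be able to commit to a list of opponents and to the number of votes she gains against each. The direct way to arrange this uses at least one pair of voters per opponent. Instead, we attach to each pair of voters a menu of independent random draws, where each draw names a group of opponents, and we let the candidate disclose just one draw from each menu. We show that the menus can be designed so that these disclosures add up to any list she wants. A choice among polynomially many draws carries logarithmically many bits, and this is the source of the factor $\log n$.

For the upper bound, we sample the winners independently and let an adversary select a challenger after seeing the sample. A fixed point gives a sampling distribution under which the selected challenger looks like one more draw. The challenger then beats a fresh draw at most half of the time, although she beats every sampled winner. We bound how large a sample can be fitted in this way.

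The result extends to weighted electorates and also determines how many opponents can be beaten at once with $s$-sided nontransitive dice. Our constants are far from sharp, and we obtain nothing new for small $k$.

Several parts of the argument have precedents. Pairs of voters who cancel on all but a few comparisons are due to \citet{mcgarvey}. \citet{erdosmoser} use such pairs to represent many comparisons at once, which saves a logarithmic factor when representing an arbitrary tournament. In their construction the number of voters is nearly linear in the number of candidates, whereas in ours it is less than logarithmic. Choosing one item from each of many random menus resembles the sparse superposition codes of \citet{josephbarron}. To obtain large margins, we use representations with small coefficients in the sense of \citet{kashin} and \citet{lv}, together with the discrepancy theorem of \citet{spencer}.

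The earlier upper bounds are $O(n\log n)$ \citep{abkkw} and bounds depending only on $\eps$ \citep{bct,crw25}, the best being $O(1/\eps^2)$. Like ours, the proofs of \citet{abkkw} and \citet{crw25} sample from an equilibrium distribution, and the minimax distribution used by the former could replace our fixed point. What is new in our upper bound is that it treats the coarse and the fine position of the challenger in each ranking separately. When $\eps^2=1/(n\log n)$, for instance, it gives $n\log\log n$ where the earlier bounds give $n\log n$. The lower bound $\Omega(1/\eps^2)$ for unrestricted electorates is due to \citet{crw26}. We recover it as an endpoint, using $O(1/\eps^2)$ voters.

Dominating sets differ from the Condorcet winning sets of \citet{els}, for which a challenger must be preferred to all of the winners by the \emph{same} majority. Five winners always suffice for that weaker requirement, as \citet{snl} show by sampling from a distribution that is also obtained as a fixed point.

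\section{Model}

An \emph{election} consists of a finite nonempty set $X$ of candidates and $n$ voters. Each voter $v$ has a strict linear order $\succ_v$ on $X$. Let $g(a,b)$ be the fraction of voters with $a\succ_v b$, so that $g(a,a)=0$. The \emph{margin} of $a$ over $b$ is
\[
\mar(a,b)=n\big(g(a,b)-g(b,a)\big).
\]
For $\eps\in[0,1/2]$, we say that $a$ \emph{$\eps$-beats} $b$ if $g(a,b)>1/2+\eps$ or, equivalently, if $\mar(a,b)>2\eps n$.

\begin{definition}
A nonempty set $S\subseteq X$ is \emph{$(1/2-\eps)$-dominating} if no candidate $\eps$-beats every member of $S$.
\end{definition}

In other words, for every $a\notin S$, some member of $S$ is preferred to $a$ by at least a fraction $1/2-\eps$ of the voters. Let $D(n,\eps)$ be the supremum, over all elections with $n$ voters, of the size of the smallest $(1/2-\eps)$-dominating set. Then $F(k)=D(2k-1,0)$.

We write $[L]=\{1,\dots,L\}$ and $t_+=\max\{t,0\}$. The Euclidean norm is $\|\cdot\|$, the indicator vector of a set $C$ is $\mathbf 1_C$, and $\log$ is to base $2$.

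\section{Main Result}

A strict majority of $n$ voters is always at least a fraction $1/2+1/(2n)$ of them. Values of $\eps$ below $1/(2n)$ are therefore all equivalent, and we put
\[
\beps=\max\left\{\eps,\frac1{2n}\right\}.
\]

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that, for every $n\geq1$ and every $\eps\in[0,1/2]$,
\[
c\,n\log\left(1+\frac1{n\beps^2}\right)\leq D(n,\eps)\leq 257\,n\log\left(1+\frac1{n\beps^2}\right).
\]
\end{theorem}

Taking $n=2k-1$ and $\eps=0$ closes the gap left by \citet{abkkw}.

\begin{corollary}
$F(k)=\Theta(k\log k)$.
\end{corollary}

The Appendix contains all proofs. Before describing the argument, we show on a small scale how a choice from a menu saves voters.

\begin{definition}
A \emph{menu} on $[L]$ is a family of pairwise disjoint nonempty subsets of $[L]$, called \emph{cells}. A list of $h$ menus \emph{implements} a vector $x\in\Z_+^L$ if $x=\sum_{p=1}^h\mathbf 1_{C_p}$, where each $C_p$ is either a cell of the $p$th menu or the empty set.
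\end{definition}

\begin{example}\label{ex:menu}
Take three candidates $b_1,b_2,b_3$ and one challenger $a_T$ for each $T\subseteq[3]$. We want $\mar(a_T,b_j)$ to be $2$ if $j\in T$ and $0$ otherwise. Using one pair of voters for each $b_j$ takes six voters, but four are enough. The two menus
\[
\big\{\{1\},\{2\},\{3\}\big\}\qquad\text{and}\qquad\big\{\{1\},\{2,3\}\big\}
\]
implement $\mathbf 1_T$ for every $T$. Let each challenger disclose the cells that implement her own set.

Each menu is represented by two voters. For the second menu, let $U$, $V$, and $Z$ be the sets of challengers who disclose $\{1\}$, $\{2,3\}$, and nothing, respectively. The two rankings are
\[
U\succ b_1\succ V\succ b_2\succ b_3\succ Z
\qquad\text{and}\qquad
Z\succ V\succ b_3\succ b_2\succ U\succ b_1,
\]
with opposite orders inside each of $U$, $V$, and $Z$. Both voters rank a challenger above the members of the cell she discloses, and they cancel in every other comparison. The first menu is handled in the same way.
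\end{example}

\subsection{Outline of Proof of Theorem \ref{th:main}}

For the lower bound, we first describe the contest we would run if candidates could commit. There are $M\approx5m$ labels. A candidate $a$ consists of a label $i_a$ and a vector of \emph{demands} $d_a\in\Z_+^M$ with $\|d_a\|^2\leq4m$. Her \emph{score} against $b$ is
\[
d_a(i_b)-d_b(i_a).
\]
Given any $m$ candidates, a challenger can pick an unused label on which they place little demand, and then outbid each of them by one unit. This stays within her budget, so she has a positive score against all $m$ of them. The task is to turn scores into margins using far fewer than $m$ voters.

We split the labels into $L$ blocks of size $B$. On each block, we write a multiple of order $\sqrt B$ of the demand vector, up to a small error, as an integer combination of $O(B)$ fixed columns with entries in $\{-1,0,1\}$. The coefficients have bounded mean square, so margins of order $\sqrt B$ come at only a constant cost. A candidate uses only columns that vanish at her own label. This matters because she occupies a single position in each ranking, and so cannot both disclose a cell and belong to one.

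For each column, the candidate now has a vector of $L$ coefficients, one per block. The main step is to implement every such vector with $O(L/\log L)$ menus. Each menu consists of about $L^{1/5}$ independent draws, and the candidate discloses a draw that lies inside the part of her target not yet covered. As that part shrinks, she moves on to menus with smaller cells. Representing the menus as in Example \ref{ex:menu} takes $n=O(m/\log L)$ voters in total. We can take $L$ to be a fixed power of $1/(n\beps^2)$, which gives the bound.

For the upper bound, suppose that any $m$ candidates are $\eps$-beaten by a challenger. The fixed point argument yields $m$ candidates against whom some challenger's wins are well correlated with a random pattern of signs. Divide each voter's ranking of these candidates into windows of length $w$. Moving within windows improves the correlation of the challenger's vote shares with the signs by only $O(\sqrt w)$, which is too little when $w$ is a small multiple of $(\beps m)^2$. The correlation must therefore come from the choice of windows. That choice carries at most $n\log(1+m/w)$ bits, and $m$ cannot exceed a constant times this amount.

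\section{Examples}

Two features of the construction may look avoidable: the menus vary, and the demands are unbounded. The following examples explain why we need them.

\begin{example}
Suppose that $h$ menus implement $\mathbf 1_T$ for every $T\subseteq[L]$. If the menus are identical, every singleton must be a cell. Since cells are disjoint, there are no other cells, and implementing $\mathbf 1_{[L]}$ requires $h\geq L$. The saving thus comes entirely from drawing different cells for different menus. It also has a limit. A menu offers at most $L+1$ choices, so $(L+1)^h\geq2^L$ and $h\geq L/\log(L+1)$. Our menus attain this bound up to a constant factor.
\end{example}

\begin{example}
Let $M=5m$, and suppose that every demand is capped at a positive integer $t$ with $t^2\leq4m$. A single candidate can place demand $t$ on at least $2m/t^2$ labels, so $3t^2$ candidates can cover every label at the cap. Whichever label a challenger takes, her score against one of them is at most zero. The contest therefore works only if demands of order $\sqrt m$ are allowed. This is why the menus must implement integer vectors with a few large entries, and not just indicator vectors.
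\end{example}

\section{Extensions}

\subsection{Weighted voters}

Suppose that voters have nonnegative weights summing to one, and that $g(a,b)$ is the total weight of those who prefer $a$ to $b$. This covers electorates of any size in which only $n$ distinct rankings occur. Let $D^*(n,\eps)$ be the corresponding worst-case size. Weights change the answer by at most a constant factor.

\begin{proposition}\label{prop:weights}
$D^*(n,\eps)=\Theta\big(n\log(1+1/(n\beps^2))\big)$, uniformly in $n$ and $\eps$.
\end{proposition}

\subsection{Nontransitive dice}

One motivation of \citet{abkkw} is the game in which several players each choose a die and the last player then looks for a die that beats all of theirs. An $s$-sided die is a list of $s$ real numbers, each equally likely. One die \emph{beats} another if, in independent rolls, it is more likely to show the higher number than the lower one. Let $G(s)$ be the largest $m$ for which there is a finite nonempty collection of $s$-sided dice such that any $m$ of them, not necessarily distinct, are all beaten by a single die in the collection.

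\begin{proposition}\label{prop:dice}
$G(s)=\Theta(s\log s)$ as $s\to\infty$.
\end{proposition}

\subsection{The number of candidates}

A demand vector has nonnegative integer entries whose sum is at most $4m\leq M$. Our elections therefore have at most $M\binom{2M}{M}=2^{O(m)}$ candidates. This is optimal up to the constant in the exponent, because every tournament on $X$ has a dominating set of size at most $1+\log|X|$: repeatedly choose a vertex that beats at least half of the other remaining vertices, and remove it together with those it beats. Thus $O(\log|X|/\log\log|X|)$ voters can already produce a domination number of the largest order possible for any tournament on $X$.

\appendix

\section{Proof of the Lower Bound in Theorem \ref{th:main}}

We begin with the menus.

\begin{lemma}\label{lem:menus}
For every $\kappa\geq1$ there is a constant $C_\kappa$ such that, for every $L\geq1$, some list of at most $C_\kappa L/\log(2L)$ menus on $[L]$ implements every $x\in\Z_+^L$ with $\|x\|^2\leq\kappa L$.
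\end{lemma}

\begin{proof}
Any $x\in\Z_+^L$ is implemented by $\|x\|_1$ copies of the menu whose cells are the singletons. Since $\|x\|_1\leq\sqrt\kappa L$, we may assume that $L$ exceeds a large absolute constant. Let $\ell=\log L$, $Q=\lceil L^{1/5}\rceil$, and $s^*=\lfloor\ell/10\rfloor$. For $s=1,\dots,s^*$, put
\[
b_s=\left\lfloor\frac{\ell}{10s}\right\rfloor\geq\frac{\ell}{20s},
\qquad
t_s=\lceil 2^{-s}L\rceil,
\qquad
h_s=\left\lceil\frac{30\sqrt\kappa\,s\,2^{-s/2}L}{\ell}\right\rceil.
\]

\emph{Drawing the menus.} A random menu of type $s$ is generated by $Q$ independent draws, each consisting of $b_s$ independent uniform elements of $[L]$. If all $Qb_s$ elements are distinct, the draws are the cells. Otherwise the menu has no cells. Say that a menu \emph{fails} for $T\subseteq[L]$ if none of its cells is contained in $T$.

Fix $T$ with $|T|=t_s$. A draw lies in $T$ with probability at least $2^{-sb_s}\geq L^{-1/10}$. The probability of failure is therefore at most
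\[
\frac{(Q\ell)^2}{L}+\exp\big(-L^{1/10}\big)\leq L^{-1/2}.
\]
Generate $2h_s$ independent menus of type $s$. The probability that at least $h_s$ of them fail for $T$ is at most $4^{h_s}L^{-h_s/2}\leq2^{-h_s\ell/4}$. The logarithm of the number of sets $T$ of size $t_s$ is at most
\[
t_s\log(eL/t_s)\leq 3s\,t_s\leq 6s\,2^{-s}L<h_s\ell/4 .
\]
By the union bound, we can fix the $2h_s$ menus so that every set of size at least $t_s$ contains a cell from more than $h_s$ of them.

\emph{Choosing the cells.} Given $x$, go through the stages $s=1,\dots,s^*$ in order. In stage $s$, as long as the support of $x$ has at least $t_s$ elements, take an unused menu of type $s$ that has a cell $C$ inside the support, and replace $x$ by $x-\mathbf 1_C$. The vector stays nonnegative and its norm does not increase.

At the start of stage $s$, the support has at most $2^{-(s-1)}L$ elements. By the Cauchy--Schwarz inequality, $\|x\|_1\leq\sqrt{2\kappa}\,2^{-s/2}L$. Each step lowers $\|x\|_1$ by $b_s$, so the number of steps in the stage never exceeds
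\[
20\sqrt{2\kappa}\,s\,2^{-s/2}L/\ell\leq h_s .
\]
A suitable unused menu is thus available whenever one is needed.

After the last stage, the support has at most $2L^{9/10}$ elements, and $\lceil\sqrt{2\kappa}\,L^{19/20}\rceil$ singleton menus implement what remains. Since $\sum_s s2^{-s/2}$ converges, the total number of menus is $O(\sqrt\kappa\,L/\ell)$.
\end{proof}

Now fix integers $1\leq L\leq B$ with $M=LB\geq5$, and let $m=\lfloor M/5\rfloor$. Partition the set $[M]$ of labels into $L$ blocks of size $B$, indexed by $[L]$. Write $I(j)\in[L]$ for the block of label $j$. The set of candidates is
\[
X=\big\{a=(i_a,d_a):\ i_a\in[M],\ d_a\in\Z_+^M,\ \|d_a\|^2\leq4m\big\}.
\]

\begin{lemma}\label{lem:contest}
For any $b_1,\dots,b_m\in X$ there is $a\in X$ such that, for every $t\in[m]$,
\[
i_a\neq i_{b_t}\qquad\text{and}\qquad d_a(i_{b_t})-d_{b_t}(i_a)\geq1 .
\]
\end{lemma}

\begin{proof}
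At least $4m$ labels belong to none of the $b_t$, and $\sum_i\sum_t d_{b_t}(i)^2\leq4m^2$. One of these labels, which we take as $i_a$, therefore satisfies $\sum_t d_{b_t}(i_a)^2\leq m$. If $j$ is the label of some $b_t$, let $d_a(j)=1+\max\{d_{b_t}(i_a):i_{b_t}=j\}$. Otherwise let $d_a(j)=0$. Then
\[
\|d_a\|^2\leq\sum_t\big(1+d_{b_t}(i_a)\big)^2\leq2m+2m,
\]
so $a\in X$.
\end{proof}

Let $C_0=20000$ and $N=C_0B$. The next lemma is a version of Kashin's representation in which one prescribed row must be avoided.

\begin{lemma}\label{lem:frame}
There is a matrix $H\in\{-1,0,1\}^{M\times N}$ with the following property. Let $i$ be a label, let $I$ be a block, and let $J$ be the set of labels in $I$ other than $i$. For every $z\in\R^J$ there is $\xi\in\R^N$ such that $\|\xi\|_\infty\leq\|z\|/B$, $(H\xi)_j=z_j$ for all $j\in J$, and $\xi_r=0$ whenever $H_{ir}\neq0$.
\end{lemma}

\begin{proof}
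Draw the entries independently, equal to $0$ with probability $1/2$ and to each of $\pm1$ with probability $1/4$. Fix $i$ and $I$. For $y\in\R^J$, let $Y_r=\sum_{j\in J}y_jH_{jr}$, and define the seminorm
\[
\pi(y)=\sum_{r:\,H_{ir}=0}|Y_r| .
\]

Let $\|y\|=1$. Then $\E Y_r^2=1/2$ and $\E Y_r^4\leq3/4$, so the Paley--Zygmund inequality gives $\Pr(|Y_r|\geq1/2)\geq1/12$. Since $i\notin J$, each column independently satisfies both $H_{ir}=0$ and $|Y_r|\geq1/2$ with probability at least $1/24$. By Hoeffding's inequality, fewer than $N/48$ columns do so with probability at most $e^{-N/1152}$. Hence
\[
\Pr\big(\pi(y)<N/96\big)\leq e^{-N/1152}.
\]
In addition, $\E e^{|Y_r|}\leq2\prod_j\cosh y_j\leq2e^{1/2}$, so Markov's inequality gives
\[
\Pr\big(\pi(y)>2N\big)\leq(2e^{-3/2})^N\leq e^{-N/2}.
\]

Take a $(1/500)$-net of the unit sphere of $\R^J$ with at most $1001^B$ points. There are $ML\leq B^3\leq8^B$ pairs $(i,I)$, and $2\cdot8008^Be^{-N/1152}<1$. We can therefore fix $H$ so that $N/96\leq\pi(y)\leq2N$ for all pairs $(i,I)$ and all net points $y$. The maximum of $\pi$ on the sphere is then at most $2N/(1-1/500)\leq5N/2$, and its minimum is at least $N/96-N/200\geq B$.

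Finally, $\pi$ is the support function of the compact convex set
\[
\big\{\big((H\xi)_j\big)_{j\in J}:\ \|\xi\|_\infty\leq1,\ \xi_r=0\text{ whenever }H_{ir}\neq0\big\}.
\]
This set thus contains the Euclidean ball of radius $B$, and the lemma follows by scaling.
\end{proof}

To make the coefficients integral, we use the discrepancy theorem of \citet{spencer}, in the form obtained from the bound of \citet{lsv} on linear discrepancy in terms of hereditary discrepancy.

\begin{fact}\label{fact:spencer}
There is an absolute constant $K\geq1$ such that the following holds. Let $A$ be a matrix with $N$ columns, at most $N$ rows, and entries in $[-1,1]$. For every $\xi\in\R^N$ there is $x$ with $x_r\in\{\lfloor\xi_r\rfloor,\lceil\xi_r\rceil\}$ for all $r$ and $\|A(x-\xi)\|_\infty\leq K\sqrt N$.
\end{fact}

\begin{proposition}\label{prop:construction}
There is an absolute constant $C_1\geq1$ such that, for all $L$ and $B$ as above, some election on $X$ with at most $C_1LB/\log(2L)$ voters has the following property. For any $b_1,\dots,b_m\in X$, there is $a\in X$ with $\mar(a,b_t)\geq4\sqrt B$ for every $t$.
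\end{proposition}

\begin{proof}
Let $\Delta=4K\sqrt N$, and let $H$ be as in Lemma \ref{lem:frame}.

\emph{Coefficients.} Fix $a\in X$. For each block $I$, let $d_{a,I}$ be the restriction of $d_a$ to $I$. Apply Lemma \ref{lem:frame} with $i=i_a$ and $z_j=\Delta d_a(j)$, and round the resulting vector by applying Fact \ref{fact:spencer} to the rows of $H$ in $I$. This gives integers $x^a_{I,r}$ such that
\begin{equation}\label{eq:zero}
x^a_{I,r}=0\ \text{ whenever }H_{i_a,r}\neq0,
\end{equation}
and such that the function $A_a(j)=\sum_rH_{jr}\,x^a_{I(j),r}$ satisfies
\begin{equation}\label{eq:approx}
|A_a(j)-\Delta d_a(j)|\leq\Delta/4\quad\text{for every }j\neq i_a .
\end{equation}
Moreover, $|x^a_{I,r}|\leq1+\Delta\|d_{a,I}\|/B$. Since $\|d_a\|^2\leq LB$, for every $r$ we have
\[
\sum_I(x^a_{I,r})^2\leq2L+\frac{2\Delta^2\|d_a\|^2}{B^2}\leq\kappa L,
\qquad\text{where }\kappa=2+32K^2C_0 .
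\]

\emph{Disclosures.} Take the $h\leq C_\kappa L/\log(2L)$ menus on the set of blocks given by Lemma \ref{lem:menus}. They do not depend on $a$. For each candidate $a$, column $r$, and sign $\alpha\in\{-1,1\}$, choose sets $C^a_{r,\alpha,p}$, each a cell of menu $p$ or empty, such that
\begin{equation}\label{eq:disclose}
\sum_{p=1}^h\mathbf 1_{C^a_{r,\alpha,p}}(I)=(\alpha x^a_{I,r})_+\quad\text{for every block }I .
\end{equation}

\emph{Voters.} We create two voters for each tuple $(r,\alpha,\beta,p)\in[N]\times\{-1,1\}^2\times[h]$. Given the tuple and a cell $C$ of menu $p$, call a candidate $a$ a \emph{visitor} of $C$ if $C^a_{r,\alpha,p}=C$, and a \emph{resident} of $C$ if $H_{i_a,r}=\beta$ and $I(i_a)\in C$. A candidate visits at most one cell, and she resides in at most one because cells are disjoint. By \eqref{eq:zero} and \eqref{eq:disclose}, a resident of a cell visits no cell. We can therefore partition $X$ into groups: one for each cell, containing its visitors and residents, and a singleton for each other candidate.

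Both voters rank each group consecutively, and they order the groups in opposite ways. Within the group of a cell, both put the visitors above the residents if $\alpha\beta=1$, and below them if $\alpha\beta=-1$. They order the visitors of a cell in opposite ways, and likewise its residents. The pair thus contributes $2\alpha\beta$ to $\mar(a,b)$ if $a$ visits the cell in which $b$ resides, $-2\alpha\beta$ if $b$ visits the cell in which $a$ resides, and zero otherwise. There are $8Nh$ voters in total, so we may take $C_1=\max\{1,8C_0C_\kappa\}$.

\emph{Margins.} By \eqref{eq:disclose}, the contributions of the first kind sum to
\[
2\sum_r\sum_{\alpha,\beta}\alpha\beta\,\mathbf 1\{H_{i_b,r}=\beta\}\,\big(\alpha x^a_{I(i_b),r}\big)_+
=2\sum_rH_{i_b,r}\,x^a_{I(i_b),r}=2A_a(i_b).
\]
Hence $\mar(a,b)=2A_a(i_b)-2A_b(i_a)$. If $i_a\neq i_b$, then \eqref{eq:approx} gives
\[
\mar(a,b)\geq2\Delta\big(d_a(i_b)-d_b(i_a)\big)-\Delta .
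\]
The challenger from Lemma \ref{lem:contest} therefore has margin at least $\Delta\geq4\sqrt B$ over every $b_t$.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound}]
An election with at most $n$ voters can be padded to exactly $n$ by adding pairs of opposite voters and at most one further voter. Each margin falls by at most $1$, so a margin of at least $4$ keeps at least three quarters of its value. Let $\rho=1/(n\beps^2)$ and $\rho_0=(8C_1)^3$, and note that $\rho\leq4n$.

Suppose first that $\rho\geq\rho_0$. Let $L=\lfloor\rho^{1/3}\rfloor\geq8$ and $B=\lfloor n\log(2L)/(C_1L)\rfloor$. Since $n\geq\rho/4\geq2C_1L^2$, we have
\[
B\geq\frac{n\log(2L)}{2C_1L}\geq L
\qquad\text{and}\qquad
B\geq\frac{n}{2C_1\rho^{1/3}}\geq\frac n\rho=(n\beps)^2 .
\]
The election of Proposition \ref{prop:construction} has at most $n$ voters. After padding, any $m$ candidates lose to a common challenger by margins of at least $3\sqrt B\geq3n\beps>2n\eps$. As $(2L)^3\geq1+\rho$, it follows that
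\[
D(n,\eps)\geq m+1\geq\frac{LB}5\geq\frac{n\log(2L)}{10C_1}\geq\frac{n\log(1+\rho)}{30C_1}.
\]

Now suppose that $\rho<\rho_0$. Let $\gamma=1/(C_1\rho_0)$, so that $\gamma\leq1/(4C_1^2)$. Because $\rho\geq\ln(1+\rho)$, it suffices to show that $D(n,\eps)\geq\gamma n\rho/5$. Let $B=\lfloor\gamma n\rho\rfloor=\lfloor\gamma/\beps^2\rfloor$. If $B<5$, the claim follows from $D(n,\eps)\geq1$. Otherwise, apply Proposition \ref{prop:construction} with $L=1$. The resulting election has at most $C_1B\leq n$ voters. Take $\lfloor n/(C_1B)\rfloor\geq n/(2C_1B)$ copies of each voter, and pad. The challenger's margins are at least
\[
3\sqrt B\cdot\frac{n}{2C_1B}\geq\frac{3n\beps}{2C_1\sqrt\gamma}\geq3n\beps>2n\eps .
\]
Hence $D(n,\eps)\geq\lfloor B/5\rfloor+1\geq(B+1)/5\geq\gamma n\rho/5$.
\end{proof}

\section{Proof of the Upper Bound in Theorem \ref{th:main}}\label{app:upper}

Throughout, $\sigma_1,\dots,\sigma_m$ are independent uniform signs. We use two standard facts. The first is the contraction lemma \citep[Lemma 26.9]{ssbd}. The second follows from the bound $\E e^{\lambda(Z-\E Z)}\leq e^{\lambda^2m/2}$ in the method of bounded differences \citep{mcdiarmid} and Jensen's inequality.

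\begin{fact}\label{fact:contraction}
If $T\subset\R^m$ is finite and nonempty and $\phi:\R\to\R$ is $\lambda$-Lipschitz, then
\[
\E\max_{t\in T}\sum_j\sigma_j\phi(t_j)\leq\lambda\,\E\max_{t\in T}\sum_j\sigma_jt_j .
\]
\end{fact}

\begin{fact}\label{fact:max}
Let $Z_1,\dots,Z_R$ be functions of the signs, each of which changes by at most $2$ when a single sign is reversed. Then $\E\max_qZ_q\leq\max_q\E Z_q+\sqrt{2m\ln R}$.
\end{fact}

The fixed point enters through the following lemma.

\begin{lemma}\label{lem:fixed}
Let $X$ be finite and nonempty, and let $f:X\times X\to[0,1]$ satisfy $f(a,b)+f(b,a)\leq1$ for all $a,b$. Suppose that for every $\mathbf b\in X^m$ there is $a(\mathbf b)\in X$ with $f(a(\mathbf b),b_j)=1$ for all $j$. Then there is $\mathbf b\in X^m$ such that
\begin{equation}\label{eq:rademacher}
\E\max_{a\in X}\sum_{j=1}^m\sigma_jf(a,b_j)\geq\frac m4 .
\end{equation}
If, for this $\mathbf b$, the vector $(f(a,b_j))_j$ takes at most $R$ values as $a$ varies, then $m\leq32\ln R$.
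\end{lemma}

\begin{proof}
For a distribution $\mu$ on $X$, let $T(\mu)$ be the distribution of $a(\mathbf b)$ when $b_1,\dots,b_m$ are drawn independently from $\mu$. The map $T$ is polynomial, so Brouwer's theorem gives $\mu$ with $T(\mu)=\mu$.

Draw $b_1,\dots,b_m,b'_1,\dots,b'_m$ independently from this $\mu$. Then $a(\mathbf b)$ and $b'_j$ are independent and identically distributed, so $\E f(a(\mathbf b),b'_j)\leq1/2$. Exchanging $b_j$ with $b'_j$ does not change the joint distribution of the draws. Hence
\begin{align*}
\frac m2&\leq\E\max_a\sum_j\big(f(a,b_j)-f(a,b'_j)\big)\\
&=\E\max_a\sum_j\sigma_j\big(f(a,b_j)-f(a,b'_j)\big)
\leq2\,\E\max_a\sum_j\sigma_jf(a,b_j).
\end{align*}
Some realization of $\mathbf b$ therefore satisfies \eqref{eq:rademacher}. For the last statement, apply Fact \ref{fact:max} to the at most $R$ distinct sums, each of which has mean zero.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound}]
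Let $\rho=1/(n\beps^2)$. Since $\beps\leq1/2$, we have $n\log(1+\rho)\geq n\log(1+4/n)>1$. It therefore suffices to consider an election whose smallest $(1/2-\eps)$-dominating set has size $m+1\geq2$, and to show that $m\leq256\,n\log(1+\rho)$.

Any $m$ candidates are $\eps$-beaten by a common challenger, whose vote share against each of them is at least $1/2+\beps$. Lemma \ref{lem:fixed} thus applies to
\[
f(a,b)=\phi(g(a,b)),\qquad\text{where }\phi(t)=\min\big\{1,(t-1/2)_+/\beps\big\}.
\]
Fix $\mathbf b$ satisfying \eqref{eq:rademacher}.

For each voter $v$, sort the indices $1,\dots,m$ from her least to her most preferred $b_j$, ordering repeated candidates arbitrarily. Let $W_v(k)$ be the sum of the first $k$ signs in this order, and let $k_v(a)=|\{j:a\succ_vb_j\}|$. Then
\[
\sum_j\sigma_jg(a,b_j)=\frac1n\sum_vW_v(k_v(a)).
\]
Let $w=\lceil(\beps m/16)^2\rceil$. Put two candidates in the same class if they have the same value of $\lfloor k_v(\cdot)/w\rfloor$ for every $v$. The number of classes is $R\leq(1+\lfloor m/w\rfloor)^n$.

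Fix a class $Y$. For each $v$, the values $k_v(a)$ with $a\in Y$ lie in an interval $\{k_0,\dots,k_0+w-1\}$ with $k_0\leq m$. Since $\E W_v(k_0)=0$, Doob's $L^2$ maximal inequality, applied to the walk after time $k_0$, gives
\[
\E\max_{a\in Y}W_v(k_v(a))\leq2\sqrt{w-1}\leq\beps m/8 .
\]
Let $Z_Y=\max_{a\in Y}\sum_j\sigma_jf(a,b_j)$. As $\phi$ is $(1/\beps)$-Lipschitz, Fact \ref{fact:contraction} implies that
\[
\E Z_Y\leq\frac1{\beps n}\sum_v\E\max_{a\in Y}W_v(k_v(a))\leq\frac m8 .
\]
Combining this with \eqref{eq:rademacher} and Fact \ref{fact:max} gives $m/4\leq m/8+\sqrt{2m\ln R}$, and so
\begin{equation}\label{eq:final}
m\leq128\,n\ln\big(1+\lfloor m/w\rfloor\big).
\end{equation}

The right-hand side of \eqref{eq:final} must be positive. Thus $w\leq m$, which implies $m\leq256/\beps^2=256\,n\rho$. If $m\leq256\,n$, then
\[
m\leq256\,n\min\{1,\rho\}\leq256\,n\log(1+\rho).
\]
If $m>256\,n$, then $m/w\leq256/(\beps^2m)<\rho$, and \eqref{eq:final} gives $m\leq128\,n\ln(1+\rho)$.
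\end{proof}

\section{Proofs of Propositions \ref{prop:weights} and \ref{prop:dice}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:weights}}]
The lower bound follows from $D^*\geq D$. For $\eps\geq1/(2n)$ we have $\beps=\eps$, and the proof in Appendix \ref{app:upper} applies with the average over voters replaced by the weighted average.

For $\eps<1/(2n)$, suppose that any $m$ candidates are $\eps$-beaten by a common challenger. Apply Lemma \ref{lem:fixed} with $f(a,b)$ equal to the indicator that $a$ $\eps$-beats $b$. The vector $(f(a,b_j))_j$ is determined by $(k_v(a))_v$, so it takes at most $(m+1)^n$ values. Hence $m\leq32\,n\ln(m+1)$, which implies $m=O(n\log(1+4n))$. In this case $1/(n\beps^2)=4n$, so this is the required bound.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:dice}}]
Given an election with voters $1,\dots,s$, assign to each candidate $a$ the die whose $v$th face is $v|X|+|\{b:a\succ_vb\}|$. When two dice show faces with different indices, the higher index wins, and these outcomes cancel by symmetry. The probability that $a$ rolls higher than $b$, minus the probability of the reverse, is therefore $\mar(a,b)/s^2$. It follows that $G(s)\geq D(s,0)-1=\Omega(s\log s)$.

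For the converse, take a collection in which any $m$ dice are beaten by a single die, and apply Lemma \ref{lem:fixed} with $f(a,b)$ equal to the indicator that $a$ beats $b$. Each face of $a$ has at most $2ms+1$ possible positions relative to the faces of $b_1,\dots,b_m$, and these positions determine $(f(a,b_j))_j$. Hence $m\leq32\,s\ln(2ms+1)$, and $m=O(s\log s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2006)]{abkkw}
Alon, N., G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler (2006). Dominating sets in $k$-majority tournaments. \emph{Journal of Combinatorial Theory, Series B} 96, 374--387.

\bibitem[Arieli and Stewart(2025)]{as}
Arieli, I. and C.~Stewart (2025). Bayesian persuasion without commitment. arXiv preprint.

\bibitem[Bourneuf et~al.(2025)]{bct}
Bourneuf, R., P.~Charbit, and S.~Thomass\'e (2025). A dense neighborhood lemma: Applications of partial concept classes to domination and chromatic number. arXiv preprint.

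\bibitem[Charikar et~al.(2025)]{crw25}
Charikar, M., P.~Ramakrishnan, and K.~Wang (2025). Approximately dominating sets in elections. arXiv preprint.

\bibitem[Charikar et~al.(2026)]{crw26}
Charikar, M., P.~Ramakrishnan, and K.~Wang (2026). Pessimal elections for approximately dominating sets. arXiv:2608.06872.

\bibitem[Elkind et~al.(2015)]{els}
Elkind, E., J.~Lang, and A.~Saffidine (2015). Condorcet winning sets. \emph{Social Choice and Welfare} 44, 493--517.

\bibitem[Erd\H{o}s(1963)]{erdos}
Erd\H{o}s, P. (1963). On a problem in graph theory. \emph{Mathematical Gazette} 47, 220--223.

\bibitem[Erd\H{o}s and Moser(1964)]{erdosmoser}
Erd\H{o}s, P. and L.~Moser (1964). On the representation of directed graphs as unions of orderings. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences} 9, 125--132.

\bibitem[Joseph and Barron(2012)]{josephbarron}
Joseph, A. and A.~R. Barron (2012). Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity. \emph{IEEE Transactions on Information Theory} 58, 2541--2557.

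\bibitem[Kashin(1977)]{kashin}
Kashin, B.~S. (1977). Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Mathematics of the USSR-Izvestiya} 11, 317--333.

\bibitem[Lov\'asz et~al.(1986)]{lsv}
Lov\'asz, L., J.~Spencer, and K.~Vesztergombi (1986). Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics} 7, 151--160.

\bibitem[Lyubarskii and Vershynin(2010)]{lv}
Lyubarskii, Y. and R.~Vershynin (2010). Uncertainty principles and vector quantization. \emph{IEEE Transactions on Information Theory} 56, 3491--3501.

\bibitem[McDiarmid(1989)]{mcdiarmid}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

\bibitem[McGarvey(1953)]{mcgarvey}
McGarvey, D.~C. (1953). A theorem on the construction of voting paradoxes. \emph{Econometrica} 21, 608--610.

\bibitem[Shalev-Shwartz and Ben-David(2014)]{ssbd}
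Shalev-Shwartz, S. and S.~Ben-David (2014). \emph{Understanding Machine Learning: From Theory to Algorithms}. Cambridge University Press.

\bibitem[Song et~al.(2025)]{snl}
Song, H., T.~Nguyen, and Y.-S. Lin (2025). A few good choices. arXiv:2506.22133.

\bibitem[Spencer(1985)]{spencer}
Spencer, J. (1985). Six standard deviations suffice. \emph{Transactions of the American Mathematical Society} 289, 679--706.

\end{thebibliography}

\end{document}
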